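# Exclusion Statistics with Positive Weights: Existence, Locality, Duality, Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which ideal gases with mutual exclusion statistics can be obtained by counting states of a chain of levels with non-negative weights, and how local the counting can be. A set of linear inequalities decides existence. When these hold, a finite transfer matrix exists exactly for rational statistics, a finite range of exclusion exactly for integer statistics, and independent cells exactly for integer triangular statistics with unit diagonal. Our counting rules obey particle-hole duality configuration by configuration. For Halperin and Jain matrices the smallest transfer matrix has size equal to the torus degeneracy. We comment on Mott insulators.

## 1. Exclusion Statistics for Several Species

In Haldane's generalization of the Pauli principle [1], a particle of species $b$ removes $g_{ab}$ of the states available to species $a$. The corresponding ideal gas was solved in [2]. For one species, Nayak and Wilczek [3] expanded its thermodynamics at low temperature, found a duality between statistics $g$ and $1/g$, and proposed an application to Mott insulators. Their expansion was completed, and their conjecture on its first coefficient proved, in [4,5]. They also found that for $g=1/2$ some occupation probabilities of a single level are negative. Polychronakos [5] showed that this happens for every $g\neq0,1$.

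The known remedies correlate different levels [6]. Murthy and Shankar [7] extracted positive counting rules for one species from the Sutherland model, and Ouvry and Polychronakos [8] solved the discrete problem for integer $g$. For several species there are constructions for particular matrices, coming from conformal field theory [9], soliton automata [10] and solvable electron models [11]. There are also spectra with shifted energies for symmetric matrices [12], and recursions with a separate cutoff for each species [13]. To our knowledge, none of this work decides which matrices admit a positive counting on a common chain of levels, or how far along the chain the correlations must reach.

Here we answer both questions, for any number of species and any real matrix, symmetric or not. We construct counting rules with weights zero and one, and prove that outside the cases they cover no model of the same kind exists. The rules give the ideal-gas free energy of a band in any dimension, with an error independent of the volume. They also turn the duality of [3], which relates averages, into a correspondence between individual configurations.

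We first fix the framework. There are $m$ species, with statistics matrix $G=(g_{ab})$. Each level offers $d_a>0$ states to species $a$. The numbers of particles and holes per level are vectors $n,h\ge0$ with

$$h+Gn=d, \tag{1}$$

and the entropy per level is

$$\sigma(n)=\sum_a\big[(n_a+h_a)\ln(n_a+h_a)-n_a\ln n_a-h_a\ln h_a\big].$$

The solution of [2] is parametrized by $y\in(0,\infty)^m$. The fugacities are

$$x_a=X_a(y)\equiv(1-e^{-y_a})\,e^{(G^{\top}y)_a}. \tag{2}$$

The logarithm $P$ of the partition function per level, and the mean occupations, are given by

$$P=d\cdot y,\qquad (G+W)\,n=d,\qquad W=\mathrm{diag}(w_a),\quad w_a=\frac1{e^{y_a}-1}. \tag{3}$$

The Jacobian $\partial\ln x_a/\partial y_b$ is the transpose of $G+W$.

Now arrange the levels in a chain, for instance by energy, and group them into cells of $\ell$ levels. The size $\ell$ is fixed but arbitrary. Every cell has the same finite list of states $s$, with particle numbers $N(s)\in\mathbb Z_{\ge0}^m$, and exactly one state is empty. (Finiteness leaves out ordinary bosons.) A *positive model* assigns a non-negative weight, independent of the fugacities, to each sequence $s_1,\dots,s_L$. Its partition function $\Xi_L$ is the sum of these weights times $\prod_j x^{N(s_j)}$. The model *realizes* $(G,d)$ if

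$$\lim_{L\to\infty}\frac{1}{\ell L}\ln\Xi_L\big(X(y)\big)=d\cdot y\qquad\text{for all }y\in(0,\infty)^m .$$

We distinguish three increasingly strong kinds of locality.

- The model has *finite memory* $D$ if its weights are $u^{\top}A(s_1)\cdots A(s_L)v$, with non-negative $D\times D$ matrices and non-negative vectors. Its transfer matrix is $M(x)=\sum_sA(s)x^{N(s)}$.
- It has *finite range* $r$ if its weights are $\prod_jf(s_{j-r},\dots,s_j)$ with $f\ge0$, where cells with $j\le0$ are empty. The last $r$ cells then serve as a finite memory.
- It has *independent cells* if $r=0$.

The condition that governs existence says that any set of species can be filled completely while the others stay empty:

**(F)** For every $S\subset\{1,\dots,m\}$, equation (1) has a solution $n^S,h^S\ge0$ with $h^S_a=0$ for $a\in S$ and $n^S_a=0$ for $a\notin S$.

Conditions of this form are familiar in linear complementarity theory [14]. Our main result is the following classification.

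1. *A positive model realizing $(G,d)$ exists if and only if (F) holds.*
2. *One with finite memory exists if and only if, in addition, $G$ and $d$ are rational.*
3. *One with finite range exists if and only if, in addition, $G$ is an integer matrix.*
4. *One with independent cells exists if and only if, in addition, $G$ is triangular with unit diagonal after relabeling the species.*

Each line includes the conditions of the lines above it. For one species with $d=1$ the four classes are all $g>0$, the positive rationals, the positive integers, and $g=1$. We prove sufficiency in Section 2 and necessity in Section 4.

## 2. Positive Counting Rules

Assume (F). We begin by checking that (2) and (3) then define a sensible gas at every fugacity.

Let $\phi\ne0$ be a row vector with $\phi(G+W)\ge0$, where all $w_a>0$. We claim that $\phi\cdot d>0$. This is clear if $\phi\ge0$. Otherwise take $S=\{a:\phi_a<0\}$ and use

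$$\phi\cdot d=\sum_{a\notin S}\phi_ah^S_a+\sum_{a\in S}(\phi G)_a\,n^S_a . \tag{4}$$

For $a\in S$ we have $(\phi G)_a\ge-w_a\phi_a>0$. Also $n^S\neq0$, since otherwise $h^S=d$ would have no vanishing component. This proves the claim. A left null vector of $G+W$ would satisfy the hypothesis with both signs, so $G+W$ is invertible. Taking for $\phi$ the rows of its inverse shows that every $n_a$ in (3) is positive.

Next put $t_a=-\ln(1-e^{-y_a})$, so that $\ln x=G^{\top}y-t$. Suppose that $y$ leaves every compact subset of $(0,\infty)^m$ while $\ln x$ stays bounded. A subsequence of $(y,t)/|(y,t)|$ then tends to a non-zero $(\phi,\tau)\ge0$ with $G^{\top}\phi=\tau$. In particular $\phi\ne0$. Since $\min(y_a,t_a)\le\ln2$, we have $\phi_a\tau_a=0$. Equation (4), with $S$ the support of $\phi$, gives $\phi\cdot d=0$, which is impossible. Thus $y\mapsto\ln x$ is a proper local diffeomorphism, hence a covering of $\mathbb R^m$, hence a bijection. Finally, the Gibbs inequality $\sigma\le n\cdot t+h\cdot y$ gives

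$$\sigma(n)+n\cdot\ln x\le d\cdot y,$$

with equality at $h=Wn$. So (3) is the absolute maximum of Haldane's counting.

We now turn to the models. Give each cell a finite stock of ordinary fermionic orbitals of each species. A *rule* goes through the cells in order and *opens* some of their orbitals, one at a time. Its decisions are determined by the occupations it has already seen. An open orbital may be occupied or empty, while an orbital never opened must be empty. Patterns that can arise in this way have weight one, and all others have weight zero.

Let $N^{(j)}$ and $H^{(j)}$ count the occupied and the empty open orbitals in cell $j$, and set

$$\Delta_j=\sum_{i\le j}\big(H^{(i)}+GN^{(i)}-\ell d\big). \tag{5}$$

We call the rule *balanced* if all components of all $\Delta_j$ are bounded in absolute value by a constant $\delta$, for every allowed pattern. This is Haldane's relation (1), imposed on every configuration up to a bounded error.

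The partition function of a balanced rule is easily estimated, even when the fugacities $x^{(j)}=X(y^{(j)})$ vary along the chain. Generate a pattern at random, occupying each open orbital of species $a$ in cell $j$ with probability $1-e^{-y^{(j)}_a}$. By (2), the probability of an allowed pattern is

$$\prod_j\big(x^{(j)}\big)^{N^{(j)}}\exp\Big[-y^{(j)}\cdot\big(H^{(j)}+GN^{(j)}\big)\Big].$$

The first factor is the Boltzmann weight. Insert (5), sum by parts with $y^{(L+1)}=0$, and then sum over patterns. The result is the exact identity

$$\Xi_L=e^{\ell\sum_jd\cdot y^{(j)}}\;\Big\langle \exp\sum_j\big(y^{(j)}-y^{(j+1)}\big)\cdot\Delta_j\Big\rangle ,$$

where the average is over the random pattern. Hence

$$\Big|\ln\Xi_L-\ell\sum_jd\cdot y^{(j)}\Big|\le\delta\sum_j\big\|y^{(j)}-y^{(j+1)}\big\|_1 . \tag{6}$$

At uniform fugacity the right side is $\delta\|y\|_1$. *Every balanced rule therefore realizes $(G,d)$.*

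It remains to keep $\Delta$ bounded whatever the occupations turn out to be. This is a balancing game, of a kind for which convex-hull criteria are known [15]. We give explicit strategies, because we need to control their memory.

*General statistics.* Take $\ell=1$, and let $R$ be an integer at least as large as every component of every $n^S$ and $h^S$. Each species keeps a particle account $\xi_a\ge0$ and a hole account $\eta_a\ge0$, with

$$2R\le\xi_a+\eta_a<2R+1 . \tag{7}$$

Initially $\xi_a=0$ and $\eta_a=2R$. At each level the rule does three things.

- It forms $S=\{a:\xi_a\ge R\}$, and withdraws $n^S$ from $\xi$ and $h^S$ from $\eta$.
- For each species it opens the least number of orbitals that, added to $\xi_a+\eta_a$, restores (7).
- It deposits $N_a$ in $\xi_a$ and $H_a$ in $\eta_a$.

No account is overdrawn. If $a\in S$, only $\xi_a$ is debited, and it is at least $R$. If $a\notin S$, only $\eta_a$ is debited, and it exceeds $R$ by (7). At most $\lceil n_a^S+h_a^S\rceil$ orbitals of species $a$ are opened, so a finite stock suffices.

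Because $h^S+Gn^S=d$, the vector $\eta+G\xi$ changes at each level by $H+GN-d$. It thus equals $\Delta_j$ plus a constant, and (7) shows that the rule is balanced. This proves sufficiency in statement 1.

If $d_a=1$, $g_{aa}\ge1$ and $g_{ab}\ge0$ for all $a,b$, then (1) gives $n_a^S+h_a^S\le1$. In that case one orbital per level and species is enough, and the rule selects a subspace of the usual fermionic Fock space.

*Rational statistics.* If $G$ and $d$ are rational, the vectors $n^S,h^S$ can be chosen rational, since a non-empty rational polyhedron contains a rational point. The accounts then take finitely many values. Let these label the rows and columns of $A(s)$, with entry one when the state $s$ is allowed and leads from the first value to the second. Let $u$ select the initial value, and let all entries of $v$ be one. This proves sufficiency in statement 2.

*Integer statistics.* Let $G$ be integer, and write $e_a$ for the unit vectors. Choose $\ell$ so that $\ell d$, $\ell n^S$ and $\ell h^S$ are integer vectors and $\ell d\ge Ge_a$ for every $a$. Run the same rule cell by cell, withdrawing $(\ell n^S,\ell h^S)$, with one exception. When $S$ is empty but $\xi\ne0$, take the first $a$ with $\xi_a>0$ and withdraw $(e_a,\ \ell d-Ge_a)$ instead. Choose $R$ to bound all these withdrawals.

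Again no account is overdrawn and the rule is balanced. Now $\xi_a+\eta_a=2R$ exactly, so the integer vector $\xi$ is the whole memory. An empty cell lowers $\sum_a\xi_a$ by at least one unless $\xi=0$, in which case $\xi$ stays zero. Hence $r=2mR$ consecutive empty cells erase the memory.

To make the memory visible otherwise, give each cell a separate copy of its orbitals for each value of $\xi$, and open only the copy labeled by the current value. A non-empty cell then displays the value of $\xi$ on entry, and therefore also on exit. So the value on entering any cell is a function of the preceding $r$ cells: either all are empty and $\xi=0$, or it is computed from the last non-empty one. Let $f=1$ if $s_j$ is allowed for this value, and $f=0$ otherwise. By induction on $j$, the product of the $f$'s selects exactly the allowed patterns. This proves sufficiency in statement 3.

*Triangular statistics.* Let $G$ be integer, with $g_{aa}=1$ and $g_{ab}=0$ for $b>a$, and let $\ell d$ be integer. In each cell treat the species in order, opening

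$$k_a=\ell d_a-\sum_{b<a}g_{ab}N_b$$

orbitals of species $a$. We must check that $k_a\ge0$. Assuming this for $b<a$, write $N_b=\theta_bk_b$ with $0\le\theta_b\le1$. Then $k_a$ is affine in each $\theta_b$ separately, so its minimum is attained when every $\theta_b$ is $0$ or $1$. At such a corner $k_a=\ell(n_a^S+h_a^S)\ge0$ with $S=\{b:\theta_b=1\}$, because for triangular $G$ the solution in (F) is unique. This rule has $\Delta_j=0$ and no memory, which proves sufficiency in statement 4.

## 3. Low-Temperature Properties

Consider a band in any dimension, with energies $\epsilon_1\le\epsilon_2\le\cdots$ bounded below uniformly in the volume. Put $x_a^{(j)}=e^{(\mu_a-\epsilon_j)/T}$ and use the first rule of Section 2.

The points $y^{(j)}$ lie in order along a smooth curve that does not depend on the volume. The curve has finite length, because $y$ is analytic in $x$ near $x=0$. The right side of (6) is at most $\delta$ times this length. Thus the grand potential $\Omega=-T\ln\Xi_L$ differs from the ideal-gas value by an amount that stays bounded as the volume grows.

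For symmetric $G$ with all $d_a=1$, the bound is also uniform as $T\to0$. In this case

$$-T\,\frac{\partial y}{\partial\epsilon}=(G+W)^{-1}d=n>0 .$$

Every $y_a$ therefore decreases along the band, the sum in (6) telescopes, and

$$\Big|\,\Omega+T\sum_jP\big(x^{(j)}\big)\Big|\le\delta\,T\,P\big(x^{(1)}\big). \tag{8}$$

The error is at most $\delta$ times the contribution of the lowest level. That contribution is bounded as $T\to0$, since a model with finitely many states per cell has $P\le\text{const}\,(1+\|\ln x\|_1)$. In particular, the expansions of [3,4] describe the thermodynamic limit of a system in which every probability is non-negative.

## 4. Negative Probabilities, and the Limits of Locality

We now show that none of our conditions can be dropped.

*The filling condition.* Suppose that some positive model realizes $(G,d)$. The function $\limsup_L(\ell L)^{-1}\ln\Xi_L$ is convex in $\ln x$. Its slopes lie in a bounded box $[0,K]^m$, because a cell holds boundedly many particles. Let $n$ be a subgradient at $\ln X(y_0)$. Then $d\cdot y-n\cdot\ln X(y)$ has a minimum at $y=y_0$, and differentiating gives $(G+W)n=d$.

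So for every $w>0$ there is a solution $n\in[0,K]^m$, and $h=Wn=d-Gn$ is non-negative and bounded. Send $w_a\to0$ for $a\in S$ and $w_a\to\infty$ for $a\notin S$. Any limit point of $(n,h)$ is the solution required by (F). This completes statement 1.

The condition is not automatic, even for a symmetric positive definite matrix. For $g_{11}=1$, $g_{12}=g_{21}=2$, $g_{22}=5$ and $d=(1,1)$, equation (3) gives

$$n_2=\frac{w_1-1}{(1+w_1)(5+w_2)-4},$$

which is negative when $w_1<1$.

*Finite memory.* The series $\sum_L\Xi_Lz^L=u^{\top}(1-zM)^{-1}v$ has non-negative coefficients. It is therefore singular at its radius of convergence, $z=e^{-\ell d\cdot y}$, and so

$$\det\big[e^{\ell d\cdot y}-M(X(y))\big]=0 . \tag{9}$$

The left side is an entire function of $y$. Hence (9) holds for all complex $y$.

Near the origin $X(y)=y+O(y^2)$ has an analytic inverse $Y(x)$. For $k\in\mathbb Z^m$,

$$X_a(y+2\pi ik)=\omega_aX_a(y),\qquad\omega_a=e^{2\pi i(G^{\top}k)_a}.$$

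Substituting $y=Y(x_1/\omega_1,\dots,x_m/\omega_m)+2\pi ik$ in (9), we find that for all small $x$ the matrix $M(x)$ has the eigenvalue

$$\lambda_k(x)=e^{2\pi i\ell d\cdot k}\Big(1+\ell\sum_a\frac{d_ax_a}{\omega_a}+O(x^2)\Big). \tag{10}$$

Convergent power series form an integral domain, so at most $D$ of the series (10) are distinct. Since $d_a>0$, the series determines both $e^{2\pi i\ell d\cdot k}$ and the $\omega_a$. These phases therefore take finitely many values as $k$ varies, which forces $d$ and $G$ to be rational. This completes statement 2.

*Finite range.* Take the last $r$ cells as the memory. At $x=0$ only an empty cell can be appended, so after $r$ steps the memory consists of empty cells. Thus $M(0)^r$ has rank at most one, and $M(0)$ has at most one non-zero eigenvalue, counted with multiplicity.

Distinct series (10) give distinct linear factors of the characteristic polynomial, and each $\lambda_k(0)$ is non-zero. All the series must therefore coincide. Then every $\omega_a$ equals one for every $k$, so $G$ is an integer matrix. This completes statement 3.

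*Independent cells.* Here $M$ is a single polynomial $Q$, and $Q(X(y))=e^{\ell d\cdot y}$ for all complex $y$. In particular $Q(X(y))$ never vanishes. Set $y_a=0$ outside a set $S$ and differentiate with respect to the remaining variables. With $n_a=x_a\partial_aQ/(\ell Q)$, we find that

$$\sum_{b\in S}(g_{ab}+w_a\delta_{ab})\,n_b=d_a\qquad(a\in S) \tag{11}$$

has a solution for all complex $w_a\ne0,-1$.

Take $S=\{a\}$. Then (11) cannot be solved at $w_a=-g_{aa}$, so $g_{aa}$ is $0$ or $1$. Condition (F) excludes $0$.

Next draw an arrow $a\to b$ whenever $a\neq b$ and $g_{ab}\ne0$. Suppose that there is a directed cycle, and let $S=\{1,\dots,\nu\}$ be a shortest one, labeled in order. There are no other arrows within $S$, since any such arrow would give a shorter cycle. So (11) reads

$$z_an_a+c_an_{a+1}=d_a,\qquad z_a=1+w_a,\quad c_a\ne0,$$

with indices modulo $\nu$. Choose $z_2,\dots,z_\nu$ large, and fix $z_1$ by $\prod_a z_a=\prod_a(-c_a)$. Then $z_1$ is small and non-zero, so these values are permitted. The system now has the left null vector

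$$\phi_1=1,\qquad\phi_a=\prod_{b=2}^a\Big(-\frac{c_{b-1}}{z_b}\Big),$$

and solvability requires $\sum_a\phi_ad_a=0$. But this sum tends to $d_1>0$ as $z_2,\dots,z_\nu\to\infty$. Hence there is no cycle, and the species can be ordered so that $G$ is triangular. This completes statement 4.

The obstructions in statements 2–4 persist if agreement with (3) is demanded only on an open set of $y$, such as the dilute regime. Equation (9) needs no more than that. As for (F), the growth rate of $\Xi_L$ is the largest of the Perron roots of certain irreducible blocks of $M(x)$, and each root is analytic for $x>0$. One of them equals $e^{\ell d\cdot y}$ on an open set, and hence for all $y>0$. That block by itself realizes $(G,d)$, so (F) follows.

This sharpens the observation of Nayak and Wilczek. For non-integer statistics, negative weights cannot be removed exactly by enlarging the cells, by adding internal states, or by any coupling of finite range along the chain. Equation (10) shows the reason: the model must have several distinct vacua, and must remember across an arbitrarily long empty stretch which one it is in.

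## 5. Duality, and the Size of the Memory

Let $U$ be a set of species for which the principal submatrix $G_{UU}$ is invertible. Given an allowed pattern, exchange occupied and empty in the *open* orbitals of the species in $U$. The new patterns are again generated by a rule with the same memory, since the old occupations can be reconstructed step by step.

Let $B$ be the matrix with columns $Ge_a$ for $a\in U$ and $e_a$ for $a\notin U$. Let $B'$ be the matrix with the opposite choices. Marking the new quantities with a tilde, we have $H+GN=B\tilde H+B'\tilde N$. Therefore

$$\tilde G=B^{-1}B',\qquad\tilde d=B^{-1}d,\qquad\tilde\Delta_j=B^{-1}\Delta_j . \tag{12}$$

*The exchange is a bijection from the configurations of a balanced rule for $(G,d)$ to those of a balanced rule for $(\tilde G,\tilde d)$.* The entries of $\tilde d$ are components of $n^U$ and $h^U$, so they are non-negative. Some may vanish, which does not affect (6).

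When $U$ contains all species, $\tilde G=G^{-1}$. The exchange then swaps $y$ and $t$, so that $\ln\tilde x=-(G^{\top})^{-1}\ln x$. For the thermodynamic functions this matrix duality is known [13,16]. Equation (12) gives it, together with the partial dualities, at finite size.

For one species with $d=1$ and $\ell=1$, every configuration satisfies

$$|gN+\tilde N-k|\le2\delta$$

on every stretch of $k$ levels. Dividing by $k$ and averaging at uniform fugacity gives, as $k\to\infty$,

$$1-g\,n_g(x)=\frac1g\,n_{1/g}\big(x^{-1/g}\big),$$

which is the duality of [3].

Each dual description has its own vacua, and this suggests a lower bound on the memory. Let $G$ and $d$ be rational and satisfy (F), and let $\Lambda$ be the lattice $\mathbb Z^m+G\mathbb Z^m$. We shall show that every finite-memory realization, whatever its cell size, has

$$D\ \ge\ D_0\ \ge\ [\Lambda:\mathbb Z^m]\,\max_S|\det G_{SS}| . \tag{13}$$

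Here $D_0$ is the mixed volume of the $m$ triangles with vertices $0,e_a,Ge_a$. It is normalized so that segments along a basis of $\Lambda$ have mixed volume one. The empty determinant is one.

Every homomorphism $\chi:\Lambda\to\mathbb C^*$ has the form $\chi(v)=e^{-y\cdot v}$ with complex $y$. In these terms (2) reads

$$\chi(e_a)+x_a\,\chi(Ge_a)=1 . \tag{14}$$

Bernstein's theorem [17] states that $m$ Laurent polynomials in $m$ variables with generic coefficients have as many common zeros in $(\mathbb C^*)^m$ as the mixed volume of their Newton polytopes, and that these zeros are simple. Generic coefficients can be brought to the form (14) by rescaling the equations and the variables. So near a generic $x$ there are $D_0$ analytic solutions $\chi$.

Replace $M$ by a power, if necessary, so that $\ell d\in\mathbb Z^m$. By (9), each solution gives an eigenvalue $\chi(-\ell d)$ of $M(x)$. Suppose that two solutions give the same eigenvalue as a function of $x$. Their logarithmic derivatives then give the same $n$, and (3) yields $(w_a-w_a')n_a=0$. Now $n_a$ is a non-zero rational function of $w$, and $w(x)$ fills an open set. Hence $w=w'$. The two solutions thus agree on every $e_a$, and by (14) on every $Ge_a$, so they are identical. This proves $D\ge D_0$.

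For the second inequality, shrink the triangle of species $a$ to the segment $[0,Ge_a]$ for $a\in S$, and to $[0,e_a]$ otherwise. The mixed volume does not increase, and it becomes $[\Lambda:\mathbb Z^m]\,|\det G_{SS}|$.

The bound is attained in an important class of cases. Suppose that $G$ is invertible with non-negative entries, that $G^{-1}d\ge0$, and that $G^{-1}$ has diagonal entries at most one and off-diagonal entries at most zero. Keep a register $c$, initially zero. At each level subtract $G^{-1}d$ from it. Then, as long as some component is negative, take the first such $a$ and open an orbital of that species. Add $e_a$ to $c$ if the orbital is occupied, and add $G^{-1}e_a$ if it is empty. This resembles toppling in an abelian sandpile [18].

All components of $c$ stay below one. Each opened orbital raises $\sum_a(Gc)_a$ by at least a fixed positive amount, and this sum is bounded above. The process therefore stops after boundedly many steps, with $c\in[0,1)^m$. Since $\Delta=Gc$, the rule is balanced.

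Now choose $\ell$ with $\ell d\in\Lambda$. At the end of each cell, $\Delta$ is a point of $\Lambda$ in $G[0,1)^m$. The number of such points is $[\Lambda:\mathbb Z^m]\,|\det G|$. Comparing with (13), we obtain for this class

$$D_{\min}=[\Lambda:\mathbb Z^m]\,|\det G| . \tag{15}$$

For one species with $g=p/q\ge1$ in lowest terms, (15) gives $p$. Duality covers $g<1$, so in general $D_{\min}=\max(p,q)$. In this case the rule is essentially that of Murthy and Shankar [7], which is thereby shown to be optimal. For $g=1/2$, for example,

$$M(x)=\begin{pmatrix}1+x^2&x\\x&1\end{pmatrix},\qquad(\lambda-1)^2=x^2\lambda ,$$

and the two vacua are visible in $M(0)$.

The class also contains two standard families of quantum Hall matrices, with all $d_a=1$. The Halperin matrices have $g_{11}=g_{22}=k$ and $g_{12}=g_{21}=l$, with integers $k>l\ge0$. They give $D_{\min}=k^2-l^2$. The Jain matrices have $g_{ab}=\delta_{ab}+2p$ and inverse $\delta_{ab}-2p/(2pm+1)$. They give $D_{\min}=2pm+1$. In both families the least memory is $\det G$, the ground-state degeneracy of the Hall fluid on a torus [19]. We have not determined whether $D_0$ can be attained for every rational matrix obeying (F).

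## 6. Remarks on the Mott Problem

Nayak and Wilczek suggested that the electrons in a Mott insulator behave as particles of statistics $2$. Let us see what this requires once spin is included. Take one level per momentum, $d=(1,1)$, and

$$G=\begin{pmatrix}g&g'\\g'&g\end{pmatrix}.$$

Condition (F) reduces to $g\ge g'$ and $g+g'>0$. The band is full at one electron per momentum when $g+g'=2$. In zero field, (2) then becomes $x=(1-e^{-y})e^{2y}$, the equation for statistics $2$. The hypothesis thus has a positive realization exactly for the family $g\ge1$, $g'=2-g$.

For $1\le g\le2$, the first rule of Section 2 needs only the physical orbitals. It defines a translation-invariant subspace of the electron Fock space. By (8), the band energy restricted to this subspace has exactly the proposed zero-field thermodynamics, in any dimension. Exclusion of finite range is possible only for integer $g$. At $g=3/2$, for instance, (15) shows that a four-state memory is necessary and sufficient.

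No member of the family has independent cells, since a symmetric triangular matrix with unit diagonal is the identity. By contrast, forbidding double occupation of each momentum [11,20] gives the partition function $1+x_\uparrow+x_\downarrow$. This is the triangular case $g_{11}=g_{21}=g_{22}=1$, $g_{12}=0$ of statement 4. The two mechanisms give the same maximal filling but belong to different classes.

The members of the family can be distinguished magnetically. Let $g>1$, and apply a Zeeman energy $\pm b$ at $T=0$. The occupation of a level maximizes $(\mu-\epsilon+b)n_\uparrow+(\mu-\epsilon-b)n_\downarrow$ over the quadrilateral with vertices $(0,0)$, $(1/g,0)$, $(0,1/g)$ and $(1/2,1/2)$. The polarized vertex wins in the window $-b<\mu-\epsilon<b/(g-1)$, where it carries moment $1/g$ per level. The Pauli susceptibility is therefore $1/(2g-2)$ times that of free electrons with the same density of levels at the Fermi energy.

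These models are local along a chain of momentum states. We do not claim that they are short-ranged in real space or invariant under all spin rotations, and we have not derived them from the Hubbard or $t$-$J$ model. Likewise, the necessity of statements 2 and 3 concerns chains. Whether short-range couplings on a higher-dimensional lattice of momenta can realize further matrices obeying (F) is left open.
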